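\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,hmargin=3.3cm,vmargin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\OI}{\widetilde{O}_I}

\begin{document}

\title{Discrete spectrum in a critical coupling case of Jacobi
  matrices by diagonal dominance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Naboko, Pchelintseva and Silva proved that a family of periodically
  modulated Jacobi matrices has discrete positive spectrum on a
  boundary of spectral phase transition. We derive this theorem from
  one elementary inequality: after the rows are interchanged in pairs,
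  the matrix $J-\lambda$ is diagonally dominant at infinity for every
  $\lambda>0$. A separate short argument with positive $2\times2$
  matrices recovers their uniform asymptotics of the generalized
  eigenvectors. Both proofs work for every growth exponent
  $0<\alpha<1$.
\end{abstract}

\noindent{\small Mathematics Subject Classification: 47B36, 47A10,
  39A22.\\
  Keywords: Jacobi matrices; Discrete spectrum; Diagonal dominance;
  Uniform asymptotics.}

\section{Introduction}
\label{sec:intro}

Let $J$ be the closure in $l_2(\mathbb{N})$ of the operator that acts
on finitely supported sequences by the Jacobi matrix
\begin{equation}
  \label{eq:jm}
  \begin{pmatrix}
    q_1 & b_1 & 0 & \cdots\\
    b_1 & q_2 & b_2 & \\
    0 & b_2 & q_3 & \ddots\\
    \vdots & & \ddots & \ddots
  \end{pmatrix}.
\end{equation}
Its generalized eigenvectors solve the recurrence
\begin{equation}
  \label{eq:recurrence}
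  b_{n-1}f_{n-1}+q_nf_n+b_nf_{n+1}=\lambda f_n\,,\qquad n>1\,.
\end{equation}
We are concerned with $q_n=n^\alpha$ and $b_n=c_nn^\alpha$, where
$\{c_n\}$ is positive and has period two. The lines $c_1+c_2=1$ and
$\abs{c_1-c_2}=1$ separate the parameters for which the spectrum is
absolutely continuous from those for which it is discrete \cite{JN}.

For $\abs{c_1-c_2}=1$ and $1/3<\alpha<1/2$, Naboko, Pchelintseva and
Silva showed that the spectrum of $J$ in $(0,\infty)$ is discrete
\cite[Thm.\,6.2]{NPS}. The purpose of this work is to give a direct
proof of their theorem, valid for all $0<\alpha<1$.

The two earlier proofs known to us go through the asymptotic analysis
of (\ref{eq:recurrence}), which is delicate because the transfer
matrix over a period tends to a Jordan block. In \cite{NPS} the
recurrence is reduced to a Riccati equation, whose solutions are
enclosed uniformly in $\lambda$ by an extension of Kelley's method
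\cite{Kelley}. Subordinacy theory \cite{KP} then gives pure point
spectrum, and an argument from \cite{Silva} excludes accumulation of
eigenvalues. \'Swiderski and Trojan \cite[Thm.\,A]{ST} treat a much
larger class, with arbitrary period, which includes our range of
$\alpha$. They conjugate the transfer matrices, apply the uniform
Levinson type theorem of \cite{ST2}, and again conclude as in
\cite{Silva}.

Direct estimates are available for neighboring problems. On the line
$c_1+c_2=1$, Simonov \cite{Simonov} bounds the quadratic form of $J$
from below (for $\alpha=1$). When $\abs{c_1-c_2}=1$, however, $J$ is
not semibounded. Damanik and Naboko \cite{DN}, and later Kupin and
Naboko \cite{KN}, handle operators that are not semibounded by
expanding the form of $(J-\lambda)^2$. The main criteria of \cite{KN}
do not cover (\ref{eq:jm}) in our case: Theorem~A there needs every
second diagonal entry to be bounded above, and Theorem~B needs
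$c_1+c_2<1$. For gaps opened by additive periodic perturbations, see
\cite{DJMP}.

As in \cite{DN,KN}, we bound $\norm{(J-\lambda)f}$ from below, but we
do not square the operator. The proof has two steps.
\begin{enumerate}
\item \textbf{A dominant entry in each row}. In the $n$-th row of
  $J-\lambda$, the larger off-diagonal entry exceeds the sum of the
  moduli of the other two entries by $\lambda+o(1)$.
\item \textbf{Interchange of rows}. Interchanging the rows in pairs
  puts these entries on the diagonal and does not change
  $\norm{(J-\lambda)f}$. Diagonal dominance then rules out a Weyl
  sequence at $\lambda$.
\end{enumerate}
The estimate in the second step, which we prove in full, is the one
behind Johnson's Gershgorin type bound for the smallest singular value
of a finite matrix \cite{Johnson}. Our contribution is to observe
that, after the interchange, it is sharp enough to settle the critical
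case. The only outside facts used are the criteria of Carleman and
Weyl.

The uniform asymptotic formula \cite[Cor.\,5.1]{NPS} is thus not
needed for the spectral theorem. Since it is a principal result of
\cite{NPS} in its own right, we also give it a short proof. We bring
the transfer matrix close to the identity, in the spirit of the
shifted conjugation of \cite{ST}, and choose the coordinates so that
its entries are positive. The standard invariant cone argument of
Perron--Frobenius theory then takes the place of a Levinson type
theorem. It is a linear counterpart of the forward and backward
enclosures of \cite{Kelley,NPS}, with no majorant or minorant
sequences to construct.

Section~\ref{sec:preliminaries} fixes the notation and carries out
step~1. Section~\ref{sec:discrete} contains step~2 and the spectral
theorem. The asymptotics are obtained in
Section~\ref{sec:asymptotics}, independently of
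Section~\ref{sec:discrete}.

\section{Preliminaries}
\label{sec:preliminaries}

\begin{notation}\mbox{}
  \begin{enumerate}
  \item We put $\mathbb{R}_+=(0,\infty)$. The set $\sigma_{disc}(J)$
    consists of the isolated points of $\sigma(J)$ that are
    eigenvalues of finite multiplicity, and
    $\sigma_{ess}(J)=\sigma(J)\setminus\sigma_{disc}(J)$.
  \item Following \cite{NPS}, we write $g_n(\lambda)=\OI(a_n)$ if
    $\abs{g_n(\lambda)}\le C\abs{a_n}$ for $\lambda\in I$ and
    $n\ge N$, where $C$ and $N$ do not depend on $\lambda$. For
    matrices this is meant entrywise.
  \item Elements of $l_2(\mathbb{N})$, and the sequences $\{b_n\}$ and
    $\{q_n\}$, are extended by zero to $n\le0$. The sequence $\{c_n\}$
    is extended to $\mathbb{Z}$ with period two.
  \end{enumerate}
\end{notation}

Our standing assumptions are
\begin{equation}
  \label{eq:family}
  \begin{gathered}
    q_n=n^\alpha\,,\qquad b_n=c_nn^\alpha\qquad(n\in\mathbb{N})\,,\\
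    0<\alpha<1\,,\qquad c_1,c_2>0\,,\qquad\abs{c_1-c_2}=1\,.
  \end{gathered}
\end{equation}
Since $\sum_{n\ge1}1/b_n=\infty$, the operator $J$ is self-adjoint by
Carleman's criterion \cite[Chap.\,7, Thm.\,1.3]{Ber}. Weyl's criterion
\cite[Thm.\,7.24]{Wei} states that $\lambda\in\sigma_{ess}(J)$ if and
only if there are unit vectors $f^{(k)}$ in the domain of $J$ such that
$f^{(k)}\to0$ weakly and $\|(J-\lambda)f^{(k)}\|\to0$.

The numbers $\tau_n:=c_{n-1}-c_n$ are alternately $1$ and $-1$. Hence
\begin{equation*}
  n^*:=n-\tau_n\,,\qquad n^\circ:=n+\tau_n
\end{equation*}
define two involutions of $\mathbb{Z}$. Here $n^*$ is the neighbor
coupled to $n$ by the larger of $c_1,c_2$, and $n^\circ$ is the other
neighbor. Denote the corresponding strong and weak entries of the
$n$-th row by
\begin{equation*}
  (s_n,w_n):=
  \begin{cases}
    (b_{n-1},b_n)&\text{if }\tau_n=1\,,\\
    (b_n,b_{n-1})&\text{if }\tau_n=-1\,.
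  \end{cases}
\end{equation*}
Then
\begin{equation}
  \label{eq:row}
  ((J-\lambda)f)_n=s_nf_{n^*}+w_nf_{n^\circ}+(q_n-\lambda)f_n\,,
  \qquad n\in\mathbb{Z}\,,
\end{equation}
and the symmetry of the matrix reads
\begin{equation}
  \label{eq:symmetry}
  s_{n^*}=s_n\,,\qquad w_{n^\circ}=w_n\,.
\end{equation}
The margin by which the strong entry dominates its row is
\begin{equation*}
  d_n=d_n(\lambda):=s_n-w_n-\abs{q_n-\lambda}\,.
\end{equation*}

\begin{lemma}
  \label{lem:margin}
  For any bounded set $I\subset\mathbb{R}$, one has
  $d_n(\lambda)=\lambda+\OI(n^{\alpha-1})$.
\end{lemma}
\begin{proof}
  Since $\abs{c_1-c_2}=1$ and $(n-1)^\alpha=n^\alpha+O(n^{\alpha-1})$,
  we have $s_n-w_n=n^\alpha+O(n^{\alpha-1})$. Also
  $\abs{q_n-\lambda}=n^\alpha-\lambda$ once $n^\alpha\ge\sup I$.
\end{proof}

\section{Discrete spectrum}
\label{sec:discrete}

The interchange of rows amounts to testing the $n$-th component of
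$(J-\lambda)f$ against $f_{n^*}$ instead of $f_n$. All sums in this
section run over $\mathbb{Z}$.

\begin{lemma}
  \label{lem:bound}
  For $\lambda\in\mathbb{R}$ and every finitely supported
  $f\in l_2(\mathbb{N})$,
  \begin{equation}
    \label{eq:bound}
    \norm{(J-\lambda)f}\norm{f}\ge
    \sum_n\frac{d_n+d_{n^*}}{2}\abs{f_n}^2\,.
  \end{equation}
\end{lemma}
\begin{proof}
  By (\ref{eq:row}), the triangle inequality and $2xy\le x^2+y^2$,
  \begin{align*}
    2\abs{((J-\lambda)f)_n}\abs{f_{n^*}}
    &\ge 2s_n\abs{f_{n^*}}^2
      -w_n\bigl(\abs{f_{n^\circ}}^2+\abs{f_{n^*}}^2\bigr)\\
    &\qquad-\abs{q_n-\lambda}\bigl(\abs{f_n}^2+\abs{f_{n^*}}^2\bigr)\\
    &=(d_n+s_n)\abs{f_{n^*}}^2-w_n\abs{f_{n^\circ}}^2
      -\abs{q_n-\lambda}\abs{f_n}^2\,.
  \end{align*}
  Sum over $n$. By the Cauchy--Schwarz inequality, the left side gives
  at most $2\norm{(J-\lambda)f}\norm{f}$. On the right, replace $n$ by
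  $n^*$ in the first term and by $n^\circ$ in the second. By
  (\ref{eq:symmetry}), the coefficient of $\abs{f_n}^2$ becomes
  $d_{n^*}+s_n-w_n-\abs{q_n-\lambda}=d_{n^*}+d_n$.
\end{proof}

\begin{theorem}
  \label{thm:discrete}
  Under the assumptions (\ref{eq:family}),
  \begin{equation*}
    \sigma(J)\cap\mathbb{R}_+=\sigma_{disc}(J)\cap\mathbb{R}_+\,.
  \end{equation*}
\end{theorem}
\begin{proof}
  Fix $\lambda>0$. By Lemma~\ref{lem:margin}, the numbers
  $\frac12(d_n+d_{n^*})-\lambda$ tend to zero as $n\to\infty$, so the
  diagonal operator $D$ in $l_2(\mathbb{N})$ with these entries is
  compact. Inequality (\ref{eq:bound}) says that
  \begin{equation*}
    \norm{(J-\lambda)f}\norm{f}\ge\lambda\norm{f}^2+(Df,f)\,.
  \end{equation*}
  Both sides are continuous in the graph norm, so this holds on the
  whole domain of $J$. Along any sequence of unit vectors tending
  weakly to zero, the right side tends to $\lambda>0$. Therefore
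  $\lambda\notin\sigma_{ess}(J)$ by Weyl's criterion.
\end{proof}

\begin{remark}
  The same proof applies to $\alpha=1$. For large $n$ with $n^*=n+1$,
  one then has
  \begin{equation*}
    d_n+d_{n^*}=2b_n-b_{n-1}-b_{n+1}-q_n-q_{n+1}+2\lambda=2\lambda-1\,,
  \end{equation*}
  so the spectrum in $(\frac12,\infty)$ is discrete. This threshold is
  exact, because $(-\infty,\frac12)$ is covered by absolutely
  continuous spectrum \cite{Simonov}.
\end{remark}

\section{Uniform asymptotics by positive transfer matrices}
\label{sec:asymptotics}

In this section $I\subset\mathbb{R}_+$ is bounded, $\inf I>0$, and
$\lambda\in I$. Put
\begin{equation*}
  h_n:=\sqrt{\frac{\lambda}{2c_1c_2}}\;n^{-\alpha/2}\,,\qquad
  \gamma:=\min\Bigl\{\alpha,\,1-\frac\alpha2\Bigr\}\,,
\end{equation*}
and note that $\alpha/2<\gamma<1$. Define signs by $\varepsilon_1:=1$
and $\varepsilon_{n+1}:=\tau_n\varepsilon_n$. To a real solution
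$\{f_n\}$ of (\ref{eq:recurrence}) we assign
\begin{equation*}
  u_n:=\varepsilon_nf_n\,,\quad
  p_n:=\tau_nb_n(u_{n+1}-u_n)\,,\quad
  v_n:=\frac{h_np_n}{\lambda}\,,\quad
  Y_n:=\begin{pmatrix}u_n\\v_n\end{pmatrix}.
\end{equation*}
The map $(f_n,f_{n+1})\mapsto Y_n$ is linear and invertible. Thus a
solution may be specified by an arbitrary value of $Y_n$ at one index,
and there are invertible real matrices $M_n=M_n(\lambda)$ such that
$Y_{n+2}=M_nY_n$ for every solution. Since
$\lambda/b_n=2c_{n+1}h_n^2$, the definitions give
\begin{equation}
  \label{eq:u-step}
  u_{n+1}=u_n+2\tau_nc_{n+1}h_nv_n\,.
\end{equation}

\begin{lemma}
  \label{lem:transfer}
  The matrices $M_n$ and their inverses satisfy
  \begin{equation*}
    M_n^{\pm1}=
    \begin{pmatrix}1&\pm2h_n\\ \pm2h_n&1\end{pmatrix}+\OI(n^{-\gamma})\,.
  \end{equation*}
\end{lemma}
\begin{proof}
  Multiplied by $\varepsilon_n$, equation (\ref{eq:recurrence}) becomes
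  \begin{equation*}
    \tau_{n-1}b_{n-1}u_{n-1}+\tau_nb_nu_{n+1}=(\lambda-q_n)u_n\,.
  \end{equation*}
  As $\tau_{n-1}b_{n-1}+\tau_nb_n=w_n-s_n$, this says that
  $p_n-p_{n-1}=d_nu_n$ once $q_n\ge\sup I$. Hence, for large $n$,
  \begin{equation}
    \label{eq:v-step}
    v_{n+1}=\frac{h_{n+1}}{h_n}\,v_n
    +\frac{h_{n+1}d_{n+1}}{\lambda}\,u_{n+1}\,.
  \end{equation}
  The first coefficient is $1+O(n^{-1})$, and the second is
  $h_n+\OI(n^{\alpha/2-1})$ by Lemma~\ref{lem:margin}. Also
  $h_n^2=\OI(n^{-\gamma})$. So (\ref{eq:u-step}) and (\ref{eq:v-step})
  give $Y_{n+1}=T_nY_n$ with
  \begin{equation*}
    T_n=\begin{pmatrix}1&2\tau_nc_{n+1}h_n\\h_n&1\end{pmatrix}
    +\OI(n^{-\gamma})\,.
  \end{equation*}
  The formula for $M_n=T_{n+1}T_n$ follows, because
  $\tau_nc_{n+1}+\tau_{n+1}c_{n+2}=\tau_n^2=1$. The formula for
  $M_n^{-1}$ then follows from $\det M_n=1+\OI(n^{-\gamma})$.
\end{proof}

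\begin{theorem}
  \label{thm:asymptotics}
  Assume (\ref{eq:family}), and let $I\subset\mathbb{R}_+$ be bounded
  with $\inf I>0$. For $\lambda\in I$, equation (\ref{eq:recurrence})
  has linearly independent solutions $\{f_n^\pm(\lambda)\}$ such that
  \begin{equation}
    \label{eq:asymptotics}
    f_n^\pm(\lambda)=\varepsilon_n
    \exp\bigl(\pm\Phi_n+\OI(n^{1-\gamma})\bigr)\,,\qquad
    \Phi_n:=\sqrt{\frac{\lambda}{2c_1c_2}}\;
    \frac{n^{1-\alpha/2}}{1-\alpha/2}\,.
  \end{equation}
\end{theorem}
\begin{proof}
  Give $\mathbb{R}^2$ the norm $\abs{(u,v)}:=\abs{u}+\abs{v}$, and let
  $K_\pm$ be the quadrant $\{u\ge0,\ \pm v\ge0\}$. Since
  $\gamma>\alpha/2$, Lemma~\ref{lem:transfer} provides an $N$,
  independent of $\lambda\in I$, with the following property. For
  $n\ge N$, in the coordinates $(u,\pm v)$, all entries of
  $M_n^{\pm1}$ are at least $h_n$, and both column sums are at most
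  $2$. These sums equal $\exp(2h_n+\OI(n^{-\gamma}))$. Consequently, if
  $Y\in K_\pm$, then $Z=(z_1,z_2):=M_n^{\pm1}Y$ satisfies
  \begin{equation}
    \label{eq:cone}
    Z\in K_\pm\,,\qquad
    \abs{Z}=\abs{Y}\exp\bigl(2h_n+\OI(n^{-\gamma})\bigr)\,,\qquad
    z_1\ge\tfrac12h_n\abs{Z}\,,
  \end{equation}
  with a remainder estimate independent of $Y$.

  Let $P_\pm:=\{n\ge N:\tau_n=\pm1\}$, and let $N_\pm$ be the least
  element of $P_\pm$. We choose $f^\pm$ so that $|Y_{N_\pm}|=1$ and
  $Y_n\in K_\pm$ for all $n\in P_\pm$. For $f^+$ it suffices to take
  $Y_{N_+}=(1,0)$. For $f^-$ and $n\in P_-$, consider the set of unit
  initial vectors $Y_{N_-}$ for which $Y_n\in K_-$. These sets are
  compact, they are nonempty because the transfer matrices are
  invertible, and they decrease with $n$ because
  $M_n^{-1}K_-\subset K_-$. Take $Y_{N_-}$ in their intersection.

  Apply (\ref{eq:cone}) with $(Y,Z)=(Y_k,Y_{k+2})$ for $f^+$ and with
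  $(Y,Z)=(Y_{k+2},Y_k)$ for $f^-$. For $n\in P_\pm$ we obtain
  \begin{equation*}
    \log\abs{Y_n}
    =\pm\sum_{k\in P_\pm,\;k<n}\bigl(2h_k+\OI(k^{-\gamma})\bigr)
    =\pm\Phi_n+\OI(n^{1-\gamma})\,.
  \end{equation*}
  Moreover $\tau_nv_n\ge0$ on $P_\pm$. Hence (\ref{eq:cone}) and
  (\ref{eq:u-step}) yield
  \begin{equation*}
    \tfrac12h_n\abs{Y_n}\le u_n\le u_{n+1}\le\abs{Y_n}
  \end{equation*}
  for all $n\in P_\pm$ with $n>N_\pm$ and $2c_{n+1}h_n\le1$. So
  $\log u_n$ and $\log u_{n+1}$ both equal
  $\log\abs{Y_n}+\OI(\log n)$. As $\Phi_{n+1}-\Phi_n=\OI(1)$, this
  proves (\ref{eq:asymptotics}) for indices of both parities. The
  solutions are linearly independent, since $\abs{f_n^+}\to\infty$
  while $f^-$ is nonzero and $f_n^-\to0$.
\end{proof}

\begin{remark}
  For $\alpha\le2/3$ we have $\gamma=\alpha$, so
  Theorem~\ref{thm:asymptotics} gives \cite[Cor.\,5.1]{NPS} with the
  same remainder $\OI(n^{1-\alpha})$. Restriction to odd indices gives
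  \cite[Thm.\,5.1]{NPS}. The signs $\varepsilon_n$ are not displayed
  there. They are needed when the remainder is taken to be real,
  because $b_{n-1}$, $q_n-\lambda$ and $b_n$ are all positive for
  large $n$.
\end{remark}

\end{document}
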